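\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\PiTwo}{\Pi_2^{\mathsf{P}}}
\newcommand{\SigmaTwo}{\Sigma_2^{\mathsf{P}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\conv}{conv}

\title[Inclusion and Separability for Parikh Automata]{Inclusion and Separability for Parikh Automata on Infinite Words}
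\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Parikh automata, infinite words, model checking, regular separability}

\begin{document}

\begin{abstract}
We prove that universality and inclusion for deterministic limit Parikh automata are $\PiTwo$-complete, as conjectured by Grobler, Sabellek and Siebertz. The upper bound holds even if the system to be checked is a nondeterministic reset Parikh automaton. We also answer their questions on separability and games. Separability by an $\omega$-regular language is $\coNP$-complete if at most one of the two automata resets its counters, and undecidable if both do. Gale-Stewart games with deterministic limit conditions are undecidable with two counters.
\end{abstract}

\maketitle

\section{Introduction}

A Parikh automaton (PA), in the sense of Klaedtke and Ruess~\cite{KR}, is a finite automaton that adds up vectors along its run and accepts if the sum lies in a given semi-linear set. These automata are equivalent to Greibach's blind multicounter machines~\cite{Gre}. They can compare unbounded quantities, and yet their emptiness problem is only $\coNP$-complete~\cite{FL}.

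The verification of non-terminating systems calls for automata on infinite words, and here one has to choose when the counters are inspected. Fernau and Stiebe~\cite{FS} required blind counters to vanish infinitely often. Guha, Jecker, Lehtinen and Zimmermann~\cite{GJLZ} studied reachability, B\"uchi, safety and co-B\"uchi PA, and showed that emptiness is undecidable for the last two. Grobler, Sabellek and Siebertz~\cite{GSS} added reachability-regular, limit, weak reset and strong reset PA. They proved that the six nondeterministic models with decidable emptiness form a chain in terms of expressiveness, with the two reset models at the top. We call an automaton of any of these six kinds an \emph{$\omega$-PA}, and we call it \emph{reset-free} if it is a reachability, reachability-regular, limit or B\"uchi PA.

Grobler et al.\ also classified the decision and model checking problems for these models~\cite[Tables~2 and~3]{GSS}. Their classification has one gap. It concerns deterministic limit PA, the only one of the models that is closed under all Boolean operations. They showed that universality and inclusion are decidable and $\PiTwo$-hard for this model, and conjectured $\PiTwo$-completeness~\cite[Section~6.3]{GSS}. In their conclusion they raise two further algorithmic problems: separability by $\omega$-regular languages, and Gale-Stewart games whose winning condition is given by a deterministic limit PA. We prove the conjecture in a stronger form and solve both problems. Table~\ref{tab:results} gives an overview.

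\begin{table}[t]
\centering\small
\begin{tabular}{ll|ll}
Problem & Automata & In \cite{GSS} & Here\\\hline
universality, inclusion & det.\ limit & dec., $\PiTwo$-hard & $\PiTwo$-c.\\
inclusion & $\omega$-PA in det.\ limit & -- & $\PiTwo$-c.\\
inclusion & $\omega$-PA in det.\ strong reset & $\PiTwo$-c.\ $(*)$ & $\PiTwo$-c.\\
intersection-emptiness & $\omega$-PA and reset-free & $\coNP$-c.\ $(*)$ & $\coNP$-c.\\\hline
separability & $\omega$-PA and reset-free & open & $\coNP$-c.\\
separability & two det.\ reset & open & undec.\\
$\omega$-regularity & det.\ limit, det.\ strong reset & -- & $\PiTwo$-c.\\
$\omega$-regularity & other det.\ $\omega$-PA & -- & undec.\\
games & det.\ limit & open & undec.
\end{tabular}
\medskip
\caption{Results. Entries marked $(*)$ were shown for two automata of the same kind.}
\label{tab:results}
\end{table}

Our main result is that inclusion of an arbitrary nondeterministic $\omega$-PA in a deterministic limit PA or a deterministic strong reset PA is $\PiTwo$-complete (Theorem~\ref{thm:inclusion}). The $\PiTwo$ upper bounds in~\cite{GSS} rest on Huynh's theorem that a non-empty difference of two explicitly given semi-linear sets contains a small vector~\cite{Huy}. It does not apply directly to limit PA: once the diverging counters are fixed, a single linear set with entries $\infty$ may turn into exponentially many linear sets over $\N$. We show that the complement is nevertheless a union of linear sets, each of polynomial size (Lemma~\ref{lem:complement}). Unions of linear sets with common periods, and their complements, were studied systematically by Chistikov and Haase~\cite{CH}. As in their work, we measure such a union by the magnitude of its base vectors and not by their number.

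We then have to intersect the system with a piece of the complement. We show that intersection-emptiness is $\coNP$-complete whenever one of the two automata is reset-free (Theorem~\ref{thm:intersection}). For two reset PA it is undecidable~\cite{GSS}.

Separability asks for more than disjointness, namely for a finite-state certificate of it. Consider
\[
\{a^{n+1}b^nc \mid n\ge 0\}^\omega
\quad\text{and}\quad
\{\alpha \mid |w|_a=|w|_b \text{ for infinitely many prefixes $w$ of $\alpha$}\}.
\]
The first language is recognized by a reset PA and the second by a B\"uchi PA. They are disjoint. However, every $\omega$-regular superset of the first contains $\bigl((a^{k+1}b^kc)^{k-1}a^{k+1}b^{2k}c\bigr)^\omega$ for some $k$, and this word belongs to the second.

On finite words, regular separability of PA was shown decidable by Clemente, Czerwi\'nski, Lasota and Paperman~\cite{CCLP}, and $\coNP$-complete by Rojas Collins, K\"ocher and Zetzsche~\cite{RKZ}. The problem is decidable for vector addition systems~\cite{KM} and undecidable for one-counter automata~\cite{CL}; see~\cite{OZ} for a recent account. On infinite words it is decidable, and $\mathsf{EXPSPACE}$-complete, for B\"uchi vector addition systems~\cite{BMZ,BKMZ}. These cannot check counters for equality, so that result does not cover Parikh conditions.

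We show that separability of $\omega$-PA is $\coNP$-complete if one automaton is reset-free (Theorem~\ref{thm:separability}), and undecidable otherwise (Theorem~\ref{thm:undecidable}). The upper bound has two ingredients. The first is a reduction from infinite to finite words that makes no assumption on the automaton model. The second extends the theorem of~\cite{RKZ} to the case where one of the two languages is built from Parikh recognizable languages by union, concatenation and Kleene star (Theorem~\ref{thm:finite}). As an application we determine for which deterministic $\omega$-PA one can decide whether the language is $\omega$-regular (Theorem~\ref{thm:regularity}).

Finally, we show that games with deterministic limit conditions are undecidable with two counters and decidable with one (Theorem~\ref{thm:games}).

\section{Preliminaries}

We let $\N=\{0,1,\dots\}$ and $\N_\infty=\N\cup\{\infty\}$, with $0\cdot\infty=0$. For a vector $v$, the sets $\supp(v)$ and $\Inf(v)$ consist of the coordinates where $v$ is non-zero and where it is $\infty$, respectively.

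\subsection{Words and Separability}
For $\alpha=\alpha_1\alpha_2\dots\in\Sigma^\omega$ we put $\alpha(i,j]=\alpha_{i+1}\dots\alpha_j$. For $V\subseteq\Sigma^*$, the set $V^\omega$ consists of the infinite concatenations of non-empty words of $V$. Two languages $K,L$ of finite (infinite) words are \emph{separable} if some regular ($\omega$-regular) language $S$ satisfies $K\subseteq S$ and $S\cap L=\varnothing$. This relation is symmetric. If $S_{ij}$ separates $K_i$ from $L_j$, then $\bigcup_i\bigcap_jS_{ij}$ separates the unions, which gives the following.

\begin{observation}\label{obs:union}
Finite unions $\bigcup_iK_i$ and $\bigcup_jL_j$ are separable if and only if all pairs $K_i,L_j$ are separable.
\end{observation}

\subsection{Semi-linear Sets}
For a finite set $P$ of vectors, let $P^*$ be the set of its linear combinations with coefficients in $\N$. The \emph{linear set} with base $b$ and periods $P$ is $C(b,P)=b+P^*$. A \emph{semi-linear set} is a finite union of linear sets. We use these notions over $\N$, $\Z$ and $\N_\infty$. As in~\cite{GSS}, semi-linear sets are given by listing bases and periods, and all numbers are written in binary. We need four known results.

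\begin{itemize}
\item[(F1)] For an integer system $Az=e$, the minimal solutions over $\N$, and the minimal non-zero solutions of $Az=0$ over $\N$, have size polynomial in the size of the system~\cite{Pot}.
\item[(F2)] Let $P\subseteq\Z^n$ be finite, with entries of absolute value at most $M\ge1$. Every $v\in P^*$ lies in $(P')^*$ for some $P'\subseteq P$ with $|P'|\le 2n\log_2(4nM)$~\cite{ES}.
\item[(F3)] Let $Y,P\subseteq\Z^n$ be finite sets of vectors, each of size at most $\sigma$. The real polyhedron $\conv(Y)+\cone(P)$ is defined by integer inequalities, each of size polynomial in $n$ and $\sigma$~\cite[Theorem~10.2]{Sch}.
\item[(F4)] Given an existential Presburger formula $\psi(y,y')$ over $\Z$, one can decide in $\NP$ whether there are pairwise distinct vectors $y_1,y_2,\dots$ with $\psi(y_i,y_j)$ for all $i<j$~\cite{BGLZ}.
\end{itemize}

Many sets below are too large to be written down, but can be produced piece by piece. A set $X$ that depends on an input is a \emph{guessable union} of objects of some kind if there is a nondeterministic polynomial-time algorithm whose accepting branches output such objects, and $X$ is the union of the sets they describe. Such a union is finite. A set of vectors is \emph{guessable} if it is a guessable union of linear sets.

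\begin{lemma}\label{lem:systems}
Every solution over $\N$ of an integer system $Az=e$ lies in a linear set $C(b,P)$ of polynomial size, where $b$ is a solution and $P$ consists of solutions of $Az=0$ over $\N$. Hence the solution set is guessable. Guessable sets remain guessable when we apply an integer affine map or impose linear equations.
\end{lemma}
\begin{proof}
Every solution is the sum of a minimal solution and of minimal non-zero homogeneous solutions. These have polynomial size by (F1), and polynomially many distinct ones suffice by (F2). The algorithm guesses $b$ and $P$ and checks the equations. Affine maps are applied to the output. To impose equations, substitute the parametrization of the output into them and use the first part.
\end{proof}

\subsection{Automata with Counters}
A \emph{PA} of dimension $d$ is a tuple $\A=(Q,\Sigma,q_0,\Delta,F,C)$ with a finite set of transitions $\Delta\subseteq Q\times\Sigma\times\N^d\times Q$, accepting states $F$, and a semi-linear set $C\subseteq\N^d$. For a path $r$, the \emph{label} $\lambda(r)$ is the word it reads and the \emph{effect} $\rho(r)$ is the sum of its vectors. Paths may repeat states. The language $L(\A)$ consists of the labels of paths from $q_0$ to $F$ with effect in $C$. The PA is \emph{deterministic} if each state has exactly one outgoing transition for each letter.

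A \emph{blind automaton} is a tuple $\B=(Q,\Sigma,\Delta,s,t)$ with a finite set $\Delta\subseteq Q\times(\Sigma\cup\{\eps\})\times\Z^d\times Q$. A path is \emph{accepting} if it leads from $s$ to $t$ and has effect $0$, and $L(\B)$ is the set of labels of accepting paths. A PA is converted into a blind automaton in polynomial time by appending $\eps$-transitions that subtract an element of $C$.

The \emph{flow} $\bar r\in\N^\Delta$ of a path $r$ counts how often each transition occurs in it. By Euler's theorem, $x\in\N^\Delta$ is the flow of a path from $s$ to $t$ if and only if $x$ satisfies the flow conservation equations for such a path and $\supp(x)$, together with $s$, forms a connected undirected graph. A \emph{circulation} is a vector in $\N^\Delta$ with equal inflow and outflow at every state. It is a sum of flows of simple cycles. The same terms apply to any directed multigraph.

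A \emph{two-counter machine} is a deterministic program whose lines increment, decrement or zero-test a counter, or halt. It has configurations $(\ell,m,n)$, where $\ell$ is a line, and starts in $(1,0,0)$. We may assume that it never decrements a counter of value $0$. Halting is undecidable~\cite{Min}.

\section{Regular Separability on Finite Words}

In this section we treat the finite-word counterpart of reset PA. A \emph{block automaton} $\R$ is a finite directed multigraph with an initial vertex $s$ and a final vertex $t$, in which every edge $e$ carries a blind automaton $\B_e$. The $\B_e$ have disjoint state sets. A \emph{run} $r$ consists of a path $e_1\dots e_N$ from $s$ to $t$ and accepting paths $r_i$ of $\B_{e_i}$, its \emph{blocks}. Its label is $\lambda(r_1)\dots\lambda(r_N)$, and $L(\R)$ is the set of labels of runs. Our goal is the following theorem.

\begin{theorem}\label{thm:finite}
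Given a block automaton $\R$ and a blind automaton $\B$, it is $\coNP$-complete to decide whether $L(\R)$ and $L(\B)$ are separable.
\end{theorem}

\subsection{Preparation}

\begin{observation}\label{obs:transducer}
Languages of block automata are closed, in polynomial time, under concatenation and under images by finite transducers.
\end{observation}

Concatenation is clear. For a transducer, first append to $\R$ a new final edge that accepts $\{\eps\}$, so that every run has a block. Then pair the vertices with the states of the transducer. For each edge $e$ and each two states $p,q$, add the corresponding edge between pairs, carrying the product of $\B_e$ with the transducer running from $p$ to $q$.

The next lemma uses (F2) to handle a Kleene star. This technique is taken from Haase and Zetzsche~\cite{HZ}; we prove the form that we need.

\begin{lemma}\label{lem:paths}
Let a directed multigraph with vertices $s,t$ be given, and let each edge $e$ carry a set $X_e\subseteq\Z^n$ that is guessable, uniformly in $e$. Then the union $X$ of the sets $X_{e_1}+\dots+X_{e_N}$ over all paths $e_1\dots e_N$ from $s$ to $t$ is guessable.
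\end{lemma}
\begin{proof}
Let $1_e$ be the unit vector of the edge $e$. Consider a list of pairs $(e_j,C(b_j,P_j))$ in which $C(b_j,P_j)$ is an output for $e_j$, and the edges $e_j$ together with $s$ form a connected graph. A \emph{value} of the list is a vector $\sum_j\mu_jb_j+p$, where $p\in(\bigcup_jP_j)^*$, all $\mu_j\ge1$, and $\sum_j\mu_j1_{e_j}$ satisfies the conservation equations of a path from $s$ to $t$. By Euler's theorem all values lie in $X$. By Lemma~\ref{lem:systems} the set of values is guessable from the list. So it suffices to show that each $x\in X$ is a value of a list of polynomial length.

Write $x=\sum_{i\le N}(b_i+p_i)$ along a path $e_1\dots e_N$, where $C(b_i,P_i)$ is an output for $e_i$ and $p_i\in P_i^*$. By (F2), polynomially many vectors of $\bigcup_iP_i$ generate $\sum_ip_i$. For each of them, mark one index $i$ such that $P_i$ contains it. By (F2) again, the sum of the vectors $(b_i,1_{e_i})$ over the unmarked indices is a positive integer combination of polynomially many of these vectors. Take their indices with these multiplicities, and the marked indices with multiplicity $1$. The flow of the path and the sum of the bases are unchanged, so $x$ is a value of this list.
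\end{proof}

\subsection{Regular Approximations}
Fix a block automaton $\R$ and a morphism $\varphi\colon\Sigma^*\to\Z^n$. We apply $\varphi$ to paths and runs through their labels, and to flows by linearity. We describe the values of $\varphi$ that a regular superset of $L(\R)$ cannot avoid. The idea, as in~\cite{CCLP,RKZ}, is that a finite automaton counts repetitions of a cycle only up to a threshold and a modulus.

A \emph{pump} is a circulation of effect $0$. A circulation $c$ is \emph{loose} for an accepting path $r$ of some $\B_e$ if there is a pump $p$ with
\[
\supp(c)=\supp(p)\subseteq\supp(\bar r).
\]
The circulations that are loose for $r$ include $0$ and are closed under addition. For a run $r$ with blocks $r_1,\dots,r_N$, let
\[
Y(r)=\{\varphi(c_1)+\dots+\varphi(c_N)\mid c_i\text{ is loose for }r_i\}.
\]
This is the submonoid of $\Z^n$ generated by the vectors $\varphi(c)$ with $c$ loose for some block. Hence it depends only on the set $\{\supp(\bar r_i)\mid i\le N\}$, which we call the \emph{profile} of $r$. There are finitely many profiles. We define
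\[
\Theta=\{(\varphi(r),y)\mid r\text{ is a run},\ y\in Y(r)\}
\qquad\text{and}\qquad
\Theta_k=\{x+ky\mid (x,y)\in\Theta\}.
\]

\begin{lemma}\label{lem:theta}
Given $\R$ and $\varphi$, the sets $\Theta$ and $\varphi(L(\R))$ are guessable.
\end{lemma}
\begin{proof}
Let $X_e$ be the set of pairs $(\varphi(r),\varphi(c))$, where $r$ is an accepting path of $\B_e$ and $c$ is loose for $r$. Guess the support of $\bar r$ and check connectivity. Guess a subset of it as the common support of $c$ and the pump $p$. The remaining conditions on $(\bar r,p,c)$ are linear equations, with slack variables for the positive entries. So $X_e$ is guessable by Lemma~\ref{lem:systems}, and $\Theta$ is guessable by Lemma~\ref{lem:paths}. The set $\varphi(L(\R))$ is the first projection of $\Theta$.
\end{proof}

\begin{lemma}\label{lem:approx}
\begin{enumerate}
\item For every regular $S\supseteq L(\R)$ there is $k\ge1$ with $\Theta_k\subseteq\varphi(S)$.
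\item For every $k\ge1$ there is a regular $S\supseteq L(\R)$ with $\varphi(S)\subseteq\Theta_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $h$ be a morphism to a finite monoid that recognizes $S$. Choose $m\ge1$ such that $h(w)^m$ is idempotent for all $w$. Let $\ell\ge1$ bound the number of simple cycles in each $\B_e$, and put $k=\ell m$.

Let $r$ be a block, let $c$ be loose for $r$ with pump $p$, and let $\gamma_1,\gamma_2,\dots$ be the simple cycles within $\supp(p)$. The vector $\ell p-\sum_j\bar\gamma_j$ is non-negative, so it is a circulation within $\supp(p)$. The same holds for $c$. Hence
\[
\ell p=\sum_ja_j\bar\gamma_j\quad\text{and}\quad \ell c=\sum_ja'_j\bar\gamma_j\qquad\text{with all }a_j,a_j'\ge1.
\]
For each $j$ fix a position at which $r$ visits the first state of $\gamma_j$. Insert the paths $\gamma_j^{ma_j}$ at these positions to obtain $r'$. Insert the paths $\gamma_j^{ma'_j}$ instead, in the same order, to obtain $r''$. Then $r'$ has flow $\bar r+kp$ and is therefore accepting. Moreover, $h(\lambda(r''))=h(\lambda(r'))$ and $\varphi(r'')=\varphi(r)+k\varphi(c)$.

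Given $(x,y)\in\Theta$, do this in every block of a witnessing run. The paths $r'$ spell a word of $L(\R)\subseteq S$. Hence the paths $r''$ spell a word of $S$, and its image under $\varphi$ is $x+ky$.

(2) Fix an edge $e$. Order the flows of accepting paths of $\B_e$ by letting $x'\preceq x$ if $x'\le x$, $x'\equiv x\pmod k$ and $\supp(x')=\supp(x)$. By Dickson's lemma there are finitely many minimal flows. Let $m$ exceed all their entries. Write $x\approx z$ if $x\equiv z\pmod k$ and $\min(x_\delta,m)=\min(z_\delta,m)$ for all transitions $\delta$.

Let $S_e$ be the set of labels of those paths from the initial to the final state of $\B_e$, of arbitrary effect, whose flow $z$ satisfies $z\approx x$ for the flow $x$ of some accepting path. A finite automaton can track the $\approx$-class of the flow. So $S_e$ is regular, and it contains $L(\B_e)$.

Take such $z$ and $x$, and a minimal $x'\preceq x$. If $x_\delta=x'_\delta$, then $x_\delta<m$ and thus $z_\delta=x'_\delta$. If $x_\delta>x'_\delta$, then $z_\delta\ge\min(x_\delta,m)>x'_\delta$. Therefore $p=(x-x')/k$ and $c=(z-x')/k$ are vectors over $\N$ with the same support, which is contained in $\supp(x)=\supp(x')$. Both are circulations, and $p$ has effect $0$. Thus $c$ is loose for an accepting path with flow $x'$, and $\varphi(z)=\varphi(x')+k\varphi(c)$.

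Now obtain $S$ by substituting $S_e$ for each $e$ in the regular set of paths from $s$ to $t$. Summing the last equation over the edges of such a path shows $\varphi(S)\subseteq\Theta_k$.
\end{proof}

\subsection{Deciding Separability}
By Lemma~\ref{lem:approx}, the languages $L(\R)$ and $\varphi^{-1}(0)$ are inseparable if and only if
\begin{equation}\label{eq:zero}
0\in\Theta_k\quad\text{for all }k\ge1.
\end{equation}
The number of blocks needed for~\eqref{eq:zero} may grow with $k$, and the equation $x+ky=0$ is not linear in $k$ and $y$. We eliminate $k$ by passing to the set
\[
\Theta^\circ=\{x\mid(x,-x)\in\Theta\}.
\]
As in~\cite{RKZ}, we use that a subgroup $H$ of $\Z^n$ equals $\bigcap_{k\ge1}(H+k\Z^n)$. This holds because $\Z^n/H$ is a finite product of cyclic groups.

\begin{lemma}\label{lem:criterion}
Write $\Theta^\circ$ as a finite union of linear sets in any way. Then $L(\R)$ and $\varphi^{-1}(0)$ are inseparable if and only if, for one of these sets $C(b,P)$, the base $b$ lies in the group generated by $P$.
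\end{lemma}
\begin{proof}
Assume~\eqref{eq:zero}. If $(x,y)\in\Theta$ and $x+ky=0$, then $(x,-x)=(x,ky)\in\Theta$, since each $Y(r)$ is a monoid. So $\Theta^\circ$ meets $k\Z^n$ for all $k$. One of the linear sets $C(b,P)$ meets $k!\,\Z^n$ for infinitely many $k$, and hence meets $k\Z^n$ for all $k$. If $H$ is the group generated by $P$, then $b\in H+k\Z^n$ for all $k$, so $b\in H$.

Conversely, let $b=\sum_{p\in P}z_pp$ with $z_p\in\Z$. Choose $m\in\N$ with $m\ge|z_p|$ for all $p$, and put $g=m\sum_{p\in P}p$. Then $jg\in C(b,P)$ for all $j\ge1$. So there are runs $r^{(j)}$ with $\varphi(r^{(j)})=jg$ and $-jg\in Y(r^{(j)})$. Given $k$, choose $i<i'$ such that $r^{(k^i)}$ and $r^{(k^{i'})}$ have the same profile. The vector $y=-k^{i'-1}g$ is a positive multiple of $-k^ig$, so it lies in $Y(r^{(k^i)})=Y(r^{(k^{i'})})$. Hence $0=k^{i'}g+ky\in\Theta_k$.
\end{proof}

\begin{example}
Let $\varphi(a)=1$, $\varphi(b)=-1$ and $K=\{a^{n+1}b^n\mid n\ge0\}$. In the natural blind automaton for $K$, the $a$-loop and the $b$-loop together form a pump, so $Y(r)=\Z$ once both are used. For $K$ we get $\Theta^\circ=C(1,\varnothing)$, and indeed parity separates $K$ from $\varphi^{-1}(0)$. For $K^+$ we get $\Theta^\circ=C(1,\{1\})$, so $K^+$ is inseparable from $\varphi^{-1}(0)$.
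\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
A language is separable from $\Sigma^*$ if and only if it is empty, so hardness follows from~\cite{FL}.

For the upper bound we move the finite control of $\B$ to the other side, following Czerwi\'nski and Zetzsche~\cite{CZ}. Let $W\subseteq\Delta^*$ be the regular set of all paths of $\B$ from its initial to its final state, of arbitrary effect. Put $K=\{r\in W\mid\lambda(r)\in L(\R)\}$ and $Z=\{r\in\Delta^*\mid\rho(r)=0\}$. If $S$ separates $L(\R)$ from $L(\B)$, then $W\cap\lambda^{-1}(S)$ separates $K$ from $Z$. If $S$ separates $K$ from $Z$, then $\lambda(W\setminus S)$ separates $L(\B)$ from $L(\R)$.

Observation~\ref{obs:transducer} gives a block automaton for $K$. For this automaton and $\varphi=\rho$, the set $\Theta^\circ$ is guessable by Lemmas~\ref{lem:theta} and~\ref{lem:systems}. We guess one of its linear sets and test the condition of Lemma~\ref{lem:criterion}, which is a system of linear equations over $\Z$. Thus inseparability is in $\NP$.
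\end{proof}

\section{Parikh Automata on Infinite Words}

In this section we recall the six acceptance conditions from~\cite{GJLZ,GSS} and bring them into a common form. A \emph{run} of a PA $\A$ on $\alpha\in\Sigma^\omega$ is an infinite path $r=r_1r_2\dots$ from $q_0$ with label $\alpha$. A position $i\ge1$ is \emph{accepting} if $r_i$ ends in $F$. It is a \emph{hit} if, in addition, $\rho(r_1\dots r_i)\in C$.

\begin{enumerate}
\item The \emph{reachability condition} asks for a hit.
\item The \emph{reachability-regular condition} asks for a hit and infinitely many accepting positions.
\item The \emph{B\"uchi condition} asks for infinitely many hits.
\item The \emph{limit condition} asks for infinitely many accepting positions and for $\rho(r)\in C$. Here $\rho(r)\in\N_\infty^d$ is the sum of all vectors of $r$, and $C$ is a semi-linear subset of $\N_\infty^d$.
\item The \emph{weak reset condition} asks for accepting positions $k_1<k_2<\dots$ such that, with $k_0=0$, we have $\rho(r_{k_{i-1}+1}\dots r_{k_i})\in C$ for all $i\ge1$.
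\item The \emph{strong reset condition} asks in addition that $k_1,k_2,\dots$ are all the accepting positions.
\end{enumerate}

An $\omega$-PA is a PA with one of these conditions, and it is reset-free in cases (1)--(4). We write $L_\omega(\A)$ for the set of words with a run that satisfies the condition of $\A$.

For a block or blind automaton $\R$ with final vertex or state $t$, let $\R_t$ be the same automaton started in $t$. We put
\[
U_\R=L(\R),\qquad V_\R=L(\R_t)\setminus\{\eps\},\qquad \Omega(\R)=U_\R V_\R^\omega.
\]
Note that $U_\R V_\R\subseteq U_\R$ and $V_\R V_\R\subseteq V_\R$. The decompositions in the next lemma are adapted from~\cite{FS,GJLZ,GSS}. We repeat them because we need the polynomial bounds.

\begin{lemma}\label{lem:normal}
The language of a reset-free PA is a guessable union of languages $\Omega(\B)$ with $\B$ a blind automaton. The language of any $\omega$-PA is a guessable union of languages $\Omega(\R)$ with $\R$ a block automaton.
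\end{lemma}
\begin{proof}
\emph{B\"uchi PA.} Guess $f\in F$ and a linear set $C(b,P)$ of $C$. Add a new initial state with an $\eps$-transition of effect $-b$ to $q_0$. Add $\eps$-loops of effect $-p$ at $f$ for $p\in P$, and make $f$ final. Every word of $\Omega(\B)$ has a run with infinitely many hits. Conversely, among infinitely many hits, infinitely many share $f$ and $C(b,P)$. By Dickson's lemma, infinitely many of those have non-decreasing coefficient vectors with respect to $P$. Cutting at these hits shows that the word lies in $\Omega(\B)$.

For the other reset-free models we guess languages $UV^\omega$, with $U$ given by a blind automaton and $V$ by a finite automaton. This suffices: connect the automaton for $U$ to a new final state, and attach the automaton for $V$ as a loop at this state, with all effects $0$. The result $\B$ satisfies $\Omega(\B)=UV^\omega$.

\emph{Reachability and reachability-regular PA.} Guess a state $f$ to be visited infinitely often, with $f\in F$ in the second case. Let $U$ consist of the labels of paths from $q_0$ to $f$ that contain a hit; its automaton stops counting at the hit. Let $V$ consist of the labels of paths from $f$ to $f$.

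\emph{Limit PA.} Guess $f\in F$, a linear set $C(b,P)$ of $C$, and the set $P'\subseteq P$ of periods that are used at least once. Put $b'=b+\sum_{p\in P'}p$ and $D=\Inf(b')$, and let $\pi$ delete the coordinates in $D$. Let $U$ consist of the labels of paths $r$ from $q_0$ to $f$ with $\pi(\rho(r))\in C(\pi(b'),\pi(P'))$. Let $V$ consist of the labels of those paths from $f$ to $f$ that increase no counter outside $D$ and contain a subsequence of $|D|$ transitions, the $i$th of which increases the $i$th counter of $D$. An automaton with $|Q|(|D|+1)$ states recognizes $V$. Then $UV^\omega$ is the set of labels of runs $r$ that visit $f$ infinitely often and satisfy $\rho(r)\in C(b',P')$. Indeed, such a run can be cut at a visit of $f$ after the counters outside $D$ have reached their final values, and then at sufficiently distant further visits of $f$. The converse is immediate.

For the second claim, note that $\Omega(\B)=\Omega(\R)$ if $\R$ has an edge from $s$ to $t$ carrying $\B$, and a loop at $t$ carrying $\B$ started in its final state. Only the reset conditions remain.

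\emph{Reset PA.} Take the vertices $F\cup\{s\}$, where the new initial vertex $s$ stands for $q_0$. For each vertex $p$ and each $q\in F$ add an edge from $p$ to $q$. Its automaton accepts the labels of non-empty paths from $p$ to $q$ with effect in $C$, where in the strong case no inner state may lie in $F$. As the final vertex, guess a state that occurs at infinitely many of the positions $k_i$.
\end{proof}

\section{Decision Problems for Nondeterministic Parikh Automata}

In this section we study intersection-emptiness and separability. Both problems are $\coNP$-hard for every choice of acceptance conditions, because against $\Sigma^\omega$ they amount to emptiness, which is $\coNP$-hard for all six models~\cite{GJLZ,GSS}. We therefore concentrate on upper bounds.

\subsection{Intersection-Emptiness}
For two B\"uchi PA, Grobler et al.~\cite{GSS} sketch a proof based on (F4). We combine their idea with Lemma~\ref{lem:theta} to allow resets on one side.

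\begin{theorem}\label{thm:intersection}
Given an $\omega$-PA $\A_1$ and a reset-free PA $\A_2$, it is $\coNP$-complete to decide whether $L_\omega(\A_1)\cap L_\omega(\A_2)=\varnothing$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:normal} it suffices to decide $\Omega(\R)\cap\Omega(\B)\ne\varnothing$ in $\NP$, for a block automaton $\R$ and a blind automaton $\B$. Let $s$ and $f$ be the initial and the final state of $\B$. For a state $q$, let $H_q$ be the set of pairs $(y,y')$ for which $\B$ has paths $r_0$ from $s$ to $q$, $r_1$ from $q$ to $f$, and $r_2$ from $f$ to $q$ with
\[
\lambda(r_0)\in U_\R,\quad\lambda(r_1r_2)\in V_\R,\quad \rho(r_0)=y,\quad\rho(r_1)=-y,\quad\rho(r_2)=y'.
\]
This set is guessable. Indeed, write the three paths over three disjoint copies of the transitions of $\B$. The words $r_0r_1r_2$ that satisfy the two conditions on labels form the image of $U_\R\#V_\R$ under a transducer of polynomial size. By Observation~\ref{obs:transducer} and Lemma~\ref{lem:theta}, their triples of effects form a guessable set, and Lemma~\ref{lem:systems} yields $H_q$.

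We claim that the intersection is non-empty if and only if, for some $q$, there are $y_1,y_2,\dots$ with $(y_i,y_j)\in H_q$ for all $i<j$.

Let $\alpha=uv_1v_2\dots$ with $u\in U_\R$ and $v_i\in V_\R$, and suppose $\alpha\in\Omega(\B)$. Then $\alpha$ labels a path of $\B$ from $s$ that is infinitely often in $f$ with accumulated effect $0$. For each $i$, cut this path after a prefix with label $uv_1\dots v_i$. Select infinitely many cuts that share a state $q$ and have such a visit of $f$ between any two of them. The accumulated effects at the selected cuts form the required sequence, since $U_\R V_\R\subseteq U_\R$ and $V_\R V_\R\subseteq V_\R$.

Conversely, take the path $r_0$ for $(y_1,y_2)$ and append the paths $r_1r_2$ for $(y_1,y_2)$, $(y_2,y_3)$, and so on. The label lies in $U_\R V_\R^\omega$. After each $r_1$ the path is in $f$ with accumulated effect $0$, so the label also lies in $\Omega(\B)$. This proves the claim.

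By Ramsey's theorem we may pass to a subsequence whose pairs all lie in one linear set output for $H_q$. We guess $q$ and this set, describe it by an existential formula, and apply (F4). An additional unconstrained coordinate makes the $y_i$ pairwise distinct.
\end{proof}

\subsection{Separability}

\begin{theorem}\label{thm:separability}
Given an $\omega$-PA $\A_1$ and a reset-free PA $\A_2$, it is $\coNP$-complete to decide whether $L_\omega(\A_1)$ and $L_\omega(\A_2)$ are separable.
\end{theorem}

We reduce the problem to Theorem~\ref{thm:finite}. Calbrix, Nivat and Podelski~\cite{CNP} showed that $\{u\#v\mid v\ne\eps,\ uv^\omega\in S\}$ is regular for every $\omega$-regular $S$. We use a variant of this encoding in which a second marker records the offset between two factorizations. A related reduction, to profinite words, was used by Skrzypczak~\cite{Skr} for $\omega B$- and $\omega S$-regular languages.

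\begin{lemma}\label{lem:reduction}
For $i=1,2$ let $U_i\subseteq\Sigma^*$ and $V_i\subseteq\Sigma^+$ be arbitrary languages with $U_iV_i\subseteq U_i$ and $V_iV_i\subseteq V_i$. Let $\#\notin\Sigma$. Then $U_1V_1^\omega$ and $U_2V_2^\omega$ are separable if and only if
\[
K_1=\{u\#x\#y\mid u\in U_1,\ xy\in V_1\}
\quad\text{and}\quad
K_2=\{u\#x\#y\mid ux\in U_2,\ yx\in V_2\}
\]
are separable.
\end{lemma}
\begin{proof}
Let $S$ separate $U_1V_1^\omega$ from $U_2V_2^\omega$. The language $\{u\#x\#y\mid xy\ne\eps,\ u(xy)^\omega\in S\}$ is regular by~\cite{CNP} and contains $K_1$. It is disjoint from $K_2$ because $u(xy)^\omega=ux(yx)^\omega$.

Conversely, let $g$ be a morphism to a finite monoid with $g(K_1)\cap g(K_2)=\varnothing$. As in the Sch\"utzenberger product, assign to $w\in\Sigma^*$ the set $\{(g(x),g(y))\mid w=xy\}$, and write $w\sim w'$ if the sets for $w$ and $w'$ agree. The set for $w$ determines $g(w)$, and the set for a concatenation is determined by the sets for its two factors. So $\sim$ is a congruence of finite index. Let $\hat U_i$ and $\hat V_i$ be the closures of $U_i$ and $V_i$ under $\sim$. They are regular and satisfy $\hat U_i\hat V_i\subseteq\hat U_i$ and $\hat V_i\hat V_i\subseteq\hat V_i$. It suffices to show that the $\omega$-regular languages $\hat U_1\hat V_1^\omega$ and $\hat U_2\hat V_2^\omega$ are disjoint.

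Suppose $\alpha$ lies in both. Choose $i_1<j_1<i_2<j_2<\dots$, where the $i_a$ are cut points of the first factorization and the $j_a$ of the second. There are $a<b$ with $\alpha(i_a,j_a]\sim\alpha(i_b,j_b]$. Put $u=\alpha(0,i_a]$, $x=\alpha(i_a,j_a]$ and $y=\alpha(j_a,i_b]$. Since $yx\sim\alpha(j_a,j_b]$, we have
\[
u\in\hat U_1,\qquad xy\in\hat V_1,\qquad ux\in\hat U_2,\qquad yx\in\hat V_2.
\]
By the definition of $\sim$ there are $u_1\in U_1$, $x_1y_1\in V_1$, $u_2\in U_2$ and $y_2x_2\in V_2$ with
\[
g(u_1)=g(u),\quad g(u_2)=g(ux),\quad g(x_1)=g(x_2)=g(x),\quad g(y_1)=g(y_2)=g(y).
\]
As $U_iV_i\subseteq U_i$, we get $u_1x_1y_1\#x_1\#y_1\in K_1$ and $u_2y_2\#x_2\#y_2\in K_2$. Both words have the image $g(uxy\#x\#y)$, a contradiction.
\end{proof}

The factors $x$ and $y$ are exchanged only in $K_2$. We put the reset-free automaton on this side, because the order of its counter updates is irrelevant.

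\begin{proof}[Proof of Theorem~\ref{thm:separability}]
By Lemma~\ref{lem:normal} and Observation~\ref{obs:union}, it suffices to decide inseparability of $\Omega(\R)$ and $\Omega(\B)$ in $\NP$. Apply Lemma~\ref{lem:reduction} to $(U_\R,V_\R)$ and $(U_\B,V_\B)$. Observation~\ref{obs:transducer} yields a block automaton for $K_1$.

A blind automaton for $K_2$ checks $xy\ne\eps$ and runs two copies of $\B$ on disjoint counters. Let $f$ be the final state of $\B$. The first copy checks $ux\in L(\B)$. The second ignores $u$, guesses and stores a state $q$, reads $x$ on a path from $q$ to $f$, and reads $y$ on a path from $f$ to $q$. Such paths with total effect $0$ exist if and only if $yx\in L(\B_f)$. Both automata are computed in polynomial time, and Theorem~\ref{thm:finite} applies.
\end{proof}

The assumption on $\A_2$ is necessary. To see this, we combine the encoding that Grobler et al.\ use for intersection-emptiness with a bounded-prefix argument of the kind used for one-counter automata in~\cite{CL}.

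\begin{theorem}\label{thm:undecidable}
Separability is undecidable for two deterministic reset PA, weak or strong.
\end{theorem}
\begin{proof}
Deterministic strong reset PA can be converted into deterministic weak reset PA~\cite{GSS}, so we treat the strong condition. Let $\M$ be a two-counter machine, and encode a configuration $(\ell,m,n)$ as $\ell a^mb^n\#$. Let $L_0$ consist of the infinite sequences $c_0c_1\dots$ of encodings in which $c_0$ is initial and $c_{i+1}$ is the successor of $c_i$ for all even $i$. Define $L_1$ in the same way with odd $i$.

The successor relation is a semi-linear subset of $\N^6$. An automaton for $L_0$ loads two consecutive configurations into six counters and enters an accepting state exactly at the end of the second. An automaton for $L_1$ first reads $c_0$ without counting and then does the same. Both check the format and $c_0$ in their finite control, and both are deterministic.

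If $\M$ does not halt, then its computation lies in $L_0\cap L_1$. Suppose $\M$ halts, with computation $d_0\dots d_t$. Every $\alpha\in L_0\cup L_1$ has a longest prefix of the form $d_0\dots d_i$ with $i\le t$, and the next configuration in $\alpha$ is not a successor of $d_i$. Hence $i$ is odd for $\alpha\in L_0$ and even for $\alpha\in L_1$. Since $i$ is determined by a prefix of bounded length, its parity gives an $\omega$-regular separator.
\end{proof}

\section{Decision Problems for Deterministic Parikh Automata}

In this section we prove our main theorem, and then turn to $\omega$-regularity and games.

\begin{theorem}\label{thm:inclusion}
Let $\A_1$ be an $\omega$-PA, and let $\A_2$ be a deterministic limit PA or a deterministic strong reset PA. For each choice of the two acceptance conditions, deciding $L_\omega(\A_1)\subseteq L_\omega(\A_2)$ is $\PiTwo$-complete. Universality, inclusion and equivalence for deterministic limit PA are $\PiTwo$-complete.
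\end{theorem}

\subsection{Complements of Semi-linear Sets}
We call a linear set over $\N_\infty$ \emph{plain} if its periods have no entry $\infty$. All its vectors then have the same infinite coordinates.

\begin{lemma}\label{lem:complement}
Let $C\subseteq\N_\infty^d$ be semi-linear. Every $w\in\N_\infty^d\setminus C$ lies in a plain linear set that is disjoint from $C$ and has size polynomial in $d$ and the size of $C$. Whether a given plain linear set is disjoint from $C$ can be decided in $\coNP$.
\end{lemma}
\begin{proof}
Let $C=\bigcup_jC(b_j,P_j)$ and $D=\Inf(w)$. Let $\pi$ delete the coordinates in $D$, and put $v=\pi(w)\in\N^n$. If $n=0$, then $\{w\}$ is the required set, so assume $n\ge1$. Define
\begin{align*}
B_j&=\Bigl\{\pi(b')\Bigm| b'=b_j+\textstyle\sum_{p\in P'}p \text{ for some } P'\subseteq P_j,\ \Inf(b')=D\Bigr\},\\
E_j&=\{\pi(p)\mid p\in P_j,\ \Inf(p)\subseteq D\},
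\end{align*}
and $N=\bigcup_j(B_j+E_j^*)$. A vector $w'$ with $\Inf(w')=D$ lies in $C$ if and only if $\pi(w')\in N$; here $P'$ is the set of periods used at least once. It thus suffices to find a linear set of polynomial size that contains $v$ and avoids $N$. We then fill the coordinates in $D$ with $\infty$ in its base and with $0$ in its periods.

The sets $B_j$ may have exponentially many elements, but they lie in the cube $[0,\beta]^n$, where $\beta$ is the sum of all finite entries in the description of $C$. Consider the real polyhedra
\[
X_j=[0,\beta]^n+\cone(E_j)\supseteq B_j+E_j^*,
\]
and let $J=\{j\mid v\in X_j\}$. For each $j$ we choose a constraint of polynomial size on $x\in\N^n$ that is satisfied by $v$.
\begin{itemize}
\item If $j\notin J$, then (F3) gives an integer inequality $a_j\cdot x\le c_j$ of polynomial size that holds on $X_j$ and fails at $v$. The constraint is $a_j\cdot x=c_j+1+s_j$, with a new variable $s_j$ over $\N$.
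\item If $j\in J$, write $v$ as a point of the cube plus a non-negative real combination of $E_j$, and round the coefficients down. This gives $v\in e_j+E_j^*$ for an integer vector $e_j\in[0,2\beta]^n$. The constraint is $x=e_j+\sum_{p\in E_j}z_{j,p}\,p$, with new variables $z_{j,p}$ over $\N$.
\end{itemize}
Apply Lemma~\ref{lem:systems} to the conjunction of these constraints, and project to $x$. We obtain a linear set $C(b,\{g_1,\dots,g_m\})$ of polynomial size that contains $v$. It avoids $X_j$ for all $j\notin J$. Since the $g_i$ come from homogeneous solutions, we have $g_i\in E_j^*$ for all $i$ and all $j\in J$. These two properties imply that
\[
T=\Bigl\{\mu\in\N^m\Bigm| b+\sum_i\mu_ig_i\in N\Bigr\}
\]
is upward closed.

Each minimal element of $T$ is the $\mu$-part of a minimal solution of a system
\[
b+\sum_i\mu_ig_i=b''+\sum_{p\in E_j}z_pp\qquad\text{with }b''\in B_j.
\]
Every one of these systems has polynomial size. By (F1) there is a number $\tau$ of polynomial size that bounds all entries of all minimal elements of $T$.

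Write $v=b+\sum_i\nu_ig_i$, so that $\nu\notin T$, and let
\[
\Lambda=C\Bigl(b+\sum_i\min(\nu_i,\tau)g_i,\ \{g_i\mid\nu_i\ge\tau\}\Bigr).
\]
This set has polynomial size and contains $v$. If it met $N$, there would be $\mu\in T$ with $\mu_i=\nu_i$ whenever $\nu_i<\tau$. A minimal element of $T$ below $\mu$ has entries at most $\tau$, so it would also be below $\nu$. Then $\nu\in T$, a contradiction. This proves the first claim.

For the second claim, let $\Lambda$ be any plain linear set, and let $D$ be the set of infinite coordinates of its base. Then $\Lambda$ meets $C$ if and only if $\pi(\Lambda)$ meets $b''+E_j^*$ for some $j$ and some $b''\in B_j$. We guess $j$, the subset $P'$ that defines $b''$, and a solution of the resulting system, which can be chosen of polynomial size by (F1).
\end{proof}

\subsection{Universality and Inclusion}
We call a plain linear set a \emph{gap} of $C$ if it is disjoint from $C$ and obeys the size bound of Lemma~\ref{lem:complement}. There are finitely many gaps and they cover the complement of $C$. A nondeterministic polynomial-time algorithm with an $\NP$ oracle can guess and verify a gap.

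\begin{lemma}\label{lem:pieces}
Let $\A$ be a deterministic limit PA or deterministic strong reset PA with semi-linear set $C$. There are limit PA $\A^0$ and $\A^\Lambda$, computable in polynomial time from $\A$ and $\Lambda$, such that
\[
\Sigma^\omega\setminus L_\omega(\A)=L_\omega(\A^0)\cup\bigcup_{\Lambda\text{ a gap of }C}L_\omega(\A^\Lambda).
\]
\end{lemma}
\begin{proof}
The automaton $\A^0$ accepts the words whose unique run in $\A$ has finitely many accepting positions. It does not count, and at some point it moves to an accepting copy of $\A$ restricted to $Q\setminus F$.

If $\A$ is a limit PA, the only other reason for rejection is $\rho(r)\notin C$. We let $\A^\Lambda$ be $\A$ with all states accepting and with $\Lambda$ in place of $C$.

If $\A$ is a strong reset PA, the only other reason for rejection is a segment with effect outside $C$ that leads from position $0$ or an accepting position to the next accepting position. The automaton $\A^\Lambda$ simulates $\A$, guesses such a segment, and counts only during it. At the end of the segment it enters a sink, which is its only accepting state and has loops of effect $0$. Its semi-linear set is $\Lambda$.

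In both cases the equation holds because the gaps cover exactly the complement of $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inclusion}]
Universality is $\PiTwo$-hard for deterministic limit PA and for deterministic strong reset PA~\cite[Section~6.3]{GSS}. It is a special case of inclusion and of equivalence, which gives all lower bounds.

By Lemma~\ref{lem:pieces}, inclusion fails if and only if $L_\omega(\A_1)$ meets $L_\omega(\A_2^0)$, or meets $L_\omega(\A_2^\Lambda)$ for some gap $\Lambda$. We guess one of these automata, verify the gap with an oracle call, and run the $\NP$ algorithm for non-empty intersection from Theorem~\ref{thm:intersection}. Hence non-inclusion is in $\SigmaTwo$. Equivalence is a conjunction of two inclusions.
\end{proof}

\subsection{\texorpdfstring{$\omega$}{omega}-Regularity}
A language is $\omega$-regular if and only if it is separable from its complement. On finite words, the same observation is applied to deterministic PA in~\cite{RKZ}. For strong reset PA it requires Theorem~\ref{thm:separability} in its full generality, with resets on one side.

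\begin{theorem}\label{thm:regularity}
Deciding whether $L_\omega(\A)$ is $\omega$-regular is $\PiTwo$-complete for deterministic limit PA and for deterministic strong reset PA. It is undecidable for the other four kinds of deterministic $\omega$-PA.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:pieces} and Observation~\ref{obs:union}, the language fails to be $\omega$-regular if and only if it is inseparable from $L_\omega(\A^0)$ or from some $L_\omega(\A^\Lambda)$. By Theorem~\ref{thm:separability} this can be checked in $\SigmaTwo$.

For hardness we reduce from universality of deterministic PA on finite words, which is $\PiTwo$-hard~\cite[Section~3]{GSS}. Let $\A$ be such a PA over $\Sigma$, of dimension $d$ and with set $C$. Let $\Gamma$ extend $\Sigma$ by new letters $a,b,\#$, and put
\[
L=\{w\#u\#\alpha\mid w\in\Sigma^*,\ u\in\{a,b\}^*,\ \alpha\in\Gamma^\omega,\text{ and }(w\in L(\A)\text{ or }|u|_a=|u|_b)\}.
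\]
A deterministic automaton simulates $\A$ on $w$. At the first $\#$ it sets a new counter to $1$ if $\A$ is in an accepting state. It then counts the letters of $u$ in two more counters. At the second $\#$ it enters its only accepting state, a sink with loops of effect $0$. Its semi-linear set is
\[
(C\times\{1\}\times\N^2)\cup(\N^{d+1}\times\{(n,n)\mid n\in\N\}).
\]
This set contains $0$, so the automaton recognizes $L$ under both the limit and the strong reset condition. If $\A$ is universal, then $L$ is $\omega$-regular. If $w\notin L(\A)$, then the left quotients of $L$ by the words $w\#a^n$ are pairwise distinct, whereas an $\omega$-regular language has finitely many left quotients.

Universality is undecidable for deterministic reachability PA and deterministic B\"uchi PA~\cite{GJLZ}. Let $\A$ be of one of these kinds. By duplicating letters we may assume that $\Sigma$ contains three letters $a,b,\#$. Put
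\[
L'=\{u\#\alpha\mid u\in(\Sigma\setminus\{\#\})^*,\ \alpha\in\Sigma^\omega,\text{ and }(|u|_a=|u|_b\text{ or }\alpha\in L_\omega(\A))\}.
\]
An automaton of the same kind recognizes $L'$. It counts $a$ and $b$ in a non-accepting state. After the first $\#$ it simulates $\A$ with all states accepting, and maintains a counter that is odd exactly at the accepting positions of the simulated run. Its semi-linear set requires that the two letter counts agree, or that this counter is odd and the vector of $\A$ lies in $C$. As before, $L'$ is $\omega$-regular if $\A$ is universal, and otherwise its left quotients by the words $a^n$ are pairwise distinct. Finally, deterministic reachability PA translate effectively into deterministic reachability-regular PA and deterministic weak reset PA~\cite[Section~6.2]{GSS}.
\end{proof}

\subsection{Gale-Stewart Games}
In the game for $L\subseteq\Sigma^\omega$, Players~1 and~2 alternately choose letters. Player~1 starts, and he wins if the resulting word lies in $L$. The following proof uses Minsky's encoding by prime powers~\cite{Min}. As is usual for games on counters (see, for example,~\cite{NPR}), one player simulates a machine and the other may challenge a step.

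\begin{theorem}\label{thm:games}
For deterministic limit PA $\A$ of dimension $2$, it is undecidable whether Player~1 has a winning strategy in the game for $L_\omega(\A)$. In dimension $1$ the problem is decidable.
\end{theorem}
\begin{proof}
In dimension $1$, the set $C\cap\N$ is ultimately periodic. A finite automaton can track the counter up to the corresponding threshold and period, and divergence is an $\omega$-regular property of the run. So the language is effectively $\omega$-regular, and the game is decidable by~\cite{BL}.

Now let $\M$ be a two-counter machine. We build a finite graph whose edges add vectors to a pair $(x,y)\in\N^2$, initially $(0,0)$. Each edge also carries a \emph{claim} about the resulting pair. Unless stated otherwise, the vector is $0$ and the claim is trivial. Counter values $m,n$ of $\M$ are represented by $x=y=2^m3^n5^j$ with arbitrary $j$. There is a vertex for each line, and an initial edge adds $(1,1)$ and leads to line $1$.
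\begin{itemize}
\item An increment multiplies the representation by $\theta=2$ or $\theta=3$, and a decrement by $\theta=5/2$ or $\theta=5/3$. In all cases $\theta>1$. The vertex of the line has a loop adding $(1,0)$, and an edge with claim $x=\theta y$ to an auxiliary vertex. That vertex has a loop adding $(0,1)$, and an edge with claim $x=y$ to the next line.
\item A zero-test of the first counter has an edge with claim $2\nmid x$ for the outcome zero, and an edge with claim $2\mid x$ for the other outcome. For the second counter we use $3$ in place of $2$.
\end{itemize}
As long as all claims are true, a path follows the computation of $\M$. Conversely, every finite prefix of the computation can be followed with true claims.

The claims are semi-linear sets $C_0=\N^2,C_1,\dots,C_{\kappa-1}$. The letters of Player~1 choose edges, and after each edge Player~2 either plays a letter \emph{stop} or lets the play continue by any other letter. The automaton $\A$ follows the chosen edges, with all vectors multiplied by $\kappa$. An illegal choice by Player~1 leads to a rejecting sink. A \emph{stop} after an edge with claim $C_i$ adds $(i,0)$ and leads to an accepting sink. If Player~2 lets the play continue at a halting line, then $\A$ enters this sink without adding anything. The sink has loops of effect $0$ and is the only accepting state. The semi-linear set is
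\[
C=\bigcup_{i<\kappa}\{(\kappa x+i,\kappa y)\mid(x,y)\in C_i\}.
\]
Thus Player~1 wins exactly the plays that are stopped at a true claim or pass a halting line without being stopped. If $\M$ halts, he wins by following its computation. Otherwise Player~2 wins by stopping at the first false claim, and never stopping if there is none.
\end{proof}

\section{Conclusion and Future Work}

We have closed the gap in the complexity classification of Grobler, Sabellek and Siebertz, and shown that its $\PiTwo$ upper bounds extend to systems given by arbitrary nondeterministic $\omega$-PA. For every pair of the six models, separability has the same complexity as intersection-emptiness: both are $\coNP$-complete unless both automata reset, in which case both are undecidable.

Our algorithm decides whether a separator exists, and we have not bounded the size of a smallest one. Lemma~\ref{lem:reduction} holds for arbitrary languages and may apply to other kinds of storage. It would also be interesting to know which restrictions on the semi-linear sets make limit games decidable. The remaining problem from the conclusion of~\cite{GSS}, to describe the intersections of the incomparable language classes, is not addressed here.

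\end{document}
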